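# Exact aging exponents of jammed granular packings with rattlers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A jammed packing keeps moving long after its force network has formed, because rattlers go on bouncing in their cages. Simulations have described this aging by two fitted power laws. We derive the decay law from Newton's equations, for any finite number of frictionless grains in any dimension, with a deformable backbone and no statistical assumption. For linear spring-dashpot contacts, every low-energy trajectory near a nondegenerate jammed state has energy at most $C/t^2$, so the measured exponents 1.3 and 1.8 are both transient. For viscoelastic Hertzian grains, almost every such trajectory has energy of exact order $t^{-5/3}$, and the rattlers carry all but a vanishing share of it. Dissipation in the backbone produces a further exponent, $5/4$. We also obtain a double power law in two settings.

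## I. Introduction

When a granular material jams, a backbone of grains takes up the applied stress, while a minority of grains, the rattlers, stay free inside cages [1]. Rattlers are usually discarded in studies of static packings. Giacco, de Arcangelis, Pica Ciamarra and Lippiello [2] found in simulations that they dominate the kinetic energy after a slip. That energy decays as $t^{-\psi_1}$ and later as $t^{-\psi_2}$, with $\psi_1=1.3\pm0.1$ and $\psi_2=1.8\pm0.1$. The authors argued that a loss $\Delta K\sim K^{1+\epsilon}$ per collision gives $\psi=2/(1+2\epsilon)$, and measured $\epsilon\simeq0.3$ and $\epsilon\simeq0$ in the two regimes.

Such arguments go back to Haff's $t^{-2}$ law for granular gases [3] and its viscoelastic version $t^{-5/3}$ [4]. Both laws have been proved for the inelastic Boltzmann equation [5,6], which presupposes molecular chaos. The closest deterministic result that we know is due to Grigo [7]. It gives the cooling equation, with its coefficient, for one particle in a rigid planar dispersing billiard. It holds in the limit of vanishing dissipation, over times inversely proportional to the dissipation. None of these results covers a jammed packing, where the cage walls move, absorb energy and couple the rattlers, and where several contacts can be closed at once.

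In this paper we bound the energy of the full many-body system from above and below, for all times. We show that the fraction of energy lost in one cage crossing is the sum of two terms, due to the rattler contacts and to the backbone. This fixes the exponents for a family of contact laws and proves that the rattlers dominate. The size of each term is familiar from single impacts: see Ref. [8] for the first, while for Hertzian contacts the second scales like Hunter's loss to elastic waves [9]. Our contribution is to prove that they control entire trajectories.

## II. Model

We consider finitely many frictionless spheres, without gravity or driving. Units are fixed once and for all, and masses are absorbed into the coordinates $q=(x,y)$. The vector $x$ is the displacement of the backbone from equilibrium, including any mobile plate, and $y\in\mathbb R^n$, $n\ge1$, lists the rattler positions. The backbone has a smooth potential $V(x)$, which includes the external load, and a smooth symmetric damping matrix $\Gamma(x)$.

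The index $a$ runs over the possible contacts of a rattler with the backbone or with another rattler. The overlap $\delta_a(q)$ is a sum of radii minus a distance. It is therefore smooth and concave in $y$, and we use no other property of spheres. With $\delta^+=\max(\delta,0)$, the contact force is

$$
f_a=\lambda_a+\dot\Phi_a,\qquad \lambda_a=k(\delta_a^+)^\nu,\qquad \Phi_a=\frac{\gamma\,(\delta_a^+)^{1+\beta}}{1+\beta}. \tag{1}
$$

We take $k,\gamma>0$, $\nu\ge1$ and $2\beta\ge\nu-1$. The damping force is $\dot\Phi_a=\gamma(\delta_a^+)^\beta\dot\delta_a$, where $(\delta^+)^0$ is the indicator of $\delta>0$. The spring-dashpot law of Ref. [2] is $\nu=1$, $\beta=0$. The equations of motion are

$$
\ddot x=-\nabla V-\Gamma\dot x-\sum_a f_a\nabla_x\delta_a,\qquad \ddot y=-\sum_a f_a\nabla_y\delta_a. \tag{2}
$$

They have unique solutions even for $\beta=0$, since they can be written in the locally Lipschitz form

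$$
\dot q=p-\sum_a\Phi_a\nabla\delta_a,\qquad
\dot p=-(\nabla V+\Gamma\dot x,\,0)-\sum_a\lambda_a\nabla\delta_a+\sum_a\Phi_a\nabla^2\delta_a\,\dot q. \tag{3}
$$

Let $K_r=|\dot y|^2/2$ be the kinetic energy of the rattlers. The excess energy and its rate of change are

$$
E=K_r+\frac{|\dot x|^2}{2}+V+\sum_a\frac{k(\delta_a^+)^{1+\nu}}{1+\nu},\qquad
\dot E=-\dot x\cdot\Gamma\dot x-\gamma\sum_a(\delta_a^+)^\beta\dot\delta_a^2. \tag{4}
$$

We always assume that the jammed state is nondegenerate, in the following sense.

**(A1) Stable backbone.** $V(0)=0$, $\nabla V(0)=0$, and the matrices $H=\nabla^2V(0)$ and $\Gamma(0)$ are positive definite. For contact dashpots, the last condition says that the backbone is first-order rigid.

**(A2) Closed cages with room to move.** The set $\{y:\delta_a(0,y)\le0\text{ for all }a\}$ has a compact part $\mathcal C$ at positive distance from the rest. At each $y\in\mathcal C$, some rattler displacement $w$ opens all touching contacts: $w\cdot\nabla_y\delta_a<0$ whenever $\delta_a(0,y)=0$.

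This excludes cusps, like the usual nondegeneracy condition for semi-dispersing billiards [10]. A third assumption is used only where stated.

**(A3) Impacts load the backbone.** At each $y\in\mathcal C$, some backbone displacement $w$ satisfies $w\cdot\nabla_x\delta_a<0$ for all touching contacts.

It holds, for example, if rattlers cannot touch each other or the plates and no grain borders two cages.

## III. Results

### A. Relaxation of the jammed state

To an energy $E$ we associate a speed $v$, an overlap $h$ and a collision time $\tau$, together with two fractional losses:

$$
v^2=kh^{1+\nu}=E,\qquad \tau=\frac hv,\qquad \theta_D=\frac{\gamma h^{1+\beta}}{v},\qquad \theta_B=\tau^{-3}. \tag{5}
$$

The sum $\theta=\theta_D+\theta_B$ is nondecreasing in $E$. The corresponding cooling rates are

$$
R_D=v\theta_D=\gamma\,(E/k)^{1/\psi_D},\qquad R_B=v\theta_B=k^{3/(1+\nu)}E^{1/\psi_B},\qquad R=R_D+R_B,
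$$

where

$$
\psi_D=\frac{\nu+1}{\beta+1}\le2,\qquad \psi_B=\frac{\nu+1}{2\nu-1}\le2 .
$$

Given the initial energy $E_0>0$, we define $\mathcal E(t)$ by

$$
\frac1{R(\mathcal E(t))}=\frac1{R(E_0)}+t, \tag{6}
$$

and $\mathcal E_D(t)$ in the same way with $R_D$ in place of $R$.

Fix any $\Theta>0$ and a small bounded neighborhood $\mathcal N$ of $\mathcal C$. We call a trajectory *admissible* if it starts with $x$ in a fixed small ball around $0$, with $y\in\mathcal N$, $\theta(E_0)\le\Theta$ and $h(E_0)\le h_*$. The threshold $h_*$ is chosen in the proofs. For a given contact law and suitable $\Theta$, the last two conditions only require $E_0$ to be small.

The constants $c,C,h_*$ depend on the packing and on $\nu,\beta,\Theta$. They do not depend on the initial condition, or on the coefficients $k,\gamma$ of Eq. (1). The symbol $\asymp$ means that a ratio lies between two positive constants.

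**Theorem 1.** *Every admissible trajectory satisfies $E(t)\le C\mathcal E_D(t)$ for all $t\ge0$. Under (A3) it satisfies $E(t)\le C\mathcal E(t)$. In either case, with $h$ and $v$ evaluated at $E(t)$,*

$$
\int_t^{2t}(E-K_r)\,dt'\le Ch\,(v+tv^2). \tag{7}
$$

A lower bound cannot hold for all trajectories, since rattlers at rest may never be hit. We measure the excitation of the backbone by

$$
B=|\dot x|^2+|\nabla V+F|^2,\qquad F=\sum_a\lambda_a\nabla_x\delta_a .
$$

**Theorem 2.** *There are constants $\theta_*,\kappa>0$ such that the following holds for admissible trajectories with $\theta(E_0)\le\theta_*$.*

*(a) If $B(0)\le\kappa E_0$, then $E(t)\ge c\,\mathcal E(t)$ for all $t\ge0$.*

*(b) The inequality $B\le\kappa E$ holds at some finite time, except for a set of initial conditions of zero Lebesgue measure. On that set $E$ decays exponentially.*

Restarting the clock at the time given by (b), we conclude that almost every such trajectory obeys, at long times,

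$$
E(t)\asymp\frac1t\int_t^{2t}K_r\,dt'\asymp t^{-\psi},\qquad
\psi=\max\left\{\frac{\nu+1}{\beta+1},\ \frac{\nu+1}{2\nu-1}\right\}. \tag{8}
$$

Here the constants also depend on $k,\gamma$, and (A3) is needed only if $\psi_B>\psi_D$. By Eq. (7), the time-averaged share of the energy that is not in rattler motion is $O(h)$, which tends to zero.

| Contact law | $\nu$ | $\beta$ | $\psi_D$ | $\psi_B$ | $\psi$ | Needed for Eq. (8), besides small $E_0$ |
|---|---|---|---|---|---|---|
| Linear spring-dashpot | 1 | 0 | 2 | 2 | 2 | $k^{3/2}+\gamma/\sqrt k\le\theta_*$ |
| Hertz, constant restitution [11] | 3/2 | 1/4 | 2 | 5/4 | 2 | $\gamma/\sqrt k<\theta_*$ |
| Hertz, viscoelastic [12] | 3/2 | 1/2 | 5/3 | 5/4 | 5/3 | nothing |
| Hunt–Crossley [13] | 3/2 | 3/2 | 1 | 5/4 | 5/4 | (A3) |

Theorem 1 applies to the linear law at any stiffness and damping. It gives $E\le C/t^2$, and Eq. (7) shows that the time-averaged backbone energy is $O(t^{-3})$. Moreover, a bound $E\le Ct^{-\psi}$ with $\psi>2$ would make $|\dot y|$ integrable. Hence, in the model of Ref. [2], either all rattlers come to rest after a finite path, or $\limsup_{t\to\infty}\ln E/\ln t=-2$.

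### B. Energy lost in one cage crossing

We call *window* a time interval of length $T=L/v$, where $L=6+\operatorname{diam}\mathcal N$. In this subsection the window is $[0,T]$ and the scales (5) are evaluated at its start. Integrals and $L^2$ norms $\|\cdot\|$ refer to the window. We write $\Lambda=\sum_a\lambda_a$.

The condition $\theta\le\Theta$ gives $\tau\ge c$, and thus $v\le Ch$. Since $E$ does not increase,

$$
|x|+|\dot q|+|\dot\delta_a|\le Cv,\qquad \delta_a\le2h,\qquad \lambda_a+|\dot\Phi_a|\le Cv/\tau,\qquad \Phi_a\le Cv. \tag{9}
$$

We have used $kh^\nu=v/\tau$ and $\gamma h^\beta=\theta_D/\tau$. For small $h_*$ these bounds keep $q$ as close to $\{0\}\times\mathcal C$ as we wish, so the trajectory stays there forever.

By compactness, (A2) holds uniformly. There is a radius $\rho>0$ such that, within distance $\rho$ of any visited point, a single unit vector $w$ gives $-w\cdot\nabla_y\delta_a\ge c$ whenever $\delta_a\ge0$. The same applies to (A3).

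By (A1), the system $\ddot x+\Gamma(0)\dot x+Hx=0$ is exponentially stable. It therefore has a quadratic Lyapunov function, which survives changes of order $v$ in the coefficients. For $z=(x,\dot x)$ this yields

$$
|z(t)|\le Ce^{-c(t-t_0)}|z(t_0)|+C\int_{t_0}^te^{-c(t-s)}|f(s)|\,ds. \tag{10}
$$

The unbalanced force $\xi=\nabla V+F$ satisfies $\dot\xi=\nabla^2V\dot x+\dot F$ and $\ddot x=-\xi-\Gamma\dot x-\sum_a\dot\Phi_a\nabla_x\delta_a$. This is the same stable system, with $\xi$ in place of $Hx$, so

$$
\sqrt{B(t)}\le Ce^{-ct}\sqrt{B(0)}+C\int_0^te^{-c(t-s)}\big(|\dot F|+|\dot\Phi|\big)\,ds. \tag{11}
$$

We first bound the total impulse. This spares us from counting collisions.

**Lemma 1.** *We have $\int\Lambda\le Cv$. Consequently $\int(\delta_a^+)^r\le Ch^r\tau$ for each fixed $r\ge\nu$.*

*Proof.* Split the window into at most $C$ intervals in which $q$ moves by less than $\rho$. On each, choose $w$ as above and put $\omega_a=-w\cdot\nabla_y\delta_a$. Integrating $w\cdot\ddot y=\sum_a f_a\omega_a$ gives

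$$
c\int\Lambda\le\Big[w\cdot\dot y-\sum_a\Phi_a\omega_a\Big]+\sum_a\int\Phi_a\dot\omega_a\le Cv,
$$

by Eq. (9) and $|\dot\omega_a|\le Cv$. The second claim follows from $\delta_a\le2h$ and $v/k=h^\nu\tau$. ∎

**Lemma 2.** *There is a constant $C_1$ such that, for $0\le t\le T$,*

$$
B(t)\le C_1\big[e^{-ct}B(0)+\theta E(0)\big],\qquad E(0)-E(T)\le C_1\big[B(0)+\theta E(0)\big]. \tag{12}
$$

*Moreover $\int(E-K_r)\le Chv$.*

*Proof.* For $\sigma\in\{\beta,2\nu-2\}$, let $I_\sigma=\sum_a\int(\delta_a^+)^\sigma\dot\delta_a^2$. Integration by parts gives

$$
(1+\sigma)I_\sigma=\sum_a\big[(\delta_a^+)^{1+\sigma}\dot\delta_a\big]_0^T-\sum_a\int(\delta_a^+)^{1+\sigma}\ddot\delta_a .
$$

From Eq. (2) we have $|\ddot\delta_a|\le C(v^2+|z|+|f|)$, and we bound $|z|$ by Eq. (10). The boundary term and the terms $v^2$ and $ve^{-ct}$ contribute at most $Ch^{1+\sigma}v$. For the remaining terms we use the inequalities of Cauchy–Schwarz and Young. Since $2+2\sigma\ge\nu$, Lemma 1 gives $\|(\delta_a^+)^{1+\sigma}\|\le Ch^{1+\sigma}\sqrt\tau$. Thus

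$$
I_\sigma\le Ch^{1+\sigma}\big(v+\sqrt\tau\,\|f\|\big). \tag{13}
$$

Put $J=I_\beta/(h^{1+\beta}v)$. Then

$$
\|\Lambda\|^2\le Cv^2/\tau,\qquad \|\dot\Phi\|^2\le C\gamma^2h^\beta I_\beta=C\theta_D^2Jv^2/\tau .
$$

Equation (13) with $\sigma=\beta$ now reads $J\le C(1+\sqrt J)$, so $J\le C$. Hence $\|f\|^2\le Cv^2/\tau$, and $I_\sigma\le Ch^{1+\sigma}v$ for both values of $\sigma$. It follows that

$$
\gamma I_\beta+\|\dot\Phi\|^2\le C\theta_Dv^2,\qquad
\|\dot F\|^2\le Ck^2I_{2\nu-2}+Cv^2\|\Lambda\|^2\le C\theta_Bv^2 .
$$

Inserting these bounds in Eq. (11) gives the first inequality of (12), and also $\int B\le C[B(0)+\theta v^2]$. The second inequality follows because $E(0)-E(T)\le C\int B+\gamma I_\beta$.

Finally, $E-K_r\le C|z|^2+Ch\Lambda$, and Eq. (10) gives $\|z\|^2\le Cv^2\le Chv$. Lemma 1 completes the proof. ∎

To bound the loss from below, we must rule out motions in which rattlers are steered around their cages by grazing or sustained contacts that dissipate almost nothing. The convexity of the grains forbids them.

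**Lemma 3.** *There is $\eta>0$ such that, for small $h_*$, the inequality $E(T)\ge E(0)/2$ implies $\delta_a(t_*)\ge\eta h$ for some $a$ and some $t_*\le T-1/v$.*

*Proof.* Suppose not. Then there is a sequence of admissible trajectories, possibly with different $k,\gamma$, along which $h\to0$ and $\eta\to0$, while $E\ge v^2/2$ and all $\delta_a\le\eta h$ on $[0,T-1/v]$.

We first show that every contact is grazing. For $t\ge1/v$, Eqs. (9) and (10) give $|z|\le Cv/\tau$, and hence $|\ddot\delta_a|\le Cv/\tau$. Let $t\in[2/v,T-2/v]$ and $\delta_a(t)\ge0$. Expand $\delta_a$ over a time $\sqrt\eta\,\tau\le1/v$, forwards if $\dot\delta_a(t)\ge0$ and backwards otherwise. This gives

$$
\eta h\ge|\dot\delta_a(t)|\sqrt\eta\,\tau-C\eta h,\qquad\text{so}\qquad|\dot\delta_a(t)|\le C\sqrt\eta\,v .
$$

Thus $|f|\le C\sqrt\eta\,v/\tau$ on this interval, and Eq. (10) gives $|z|=o(v)$ on $[3/v,T-2/v]$. Write $n_a=\nabla_y\delta_a$. On the last interval the contact energy is $o(v^2)$, so $|\dot y|\ge(1-o(1))v$. Also $n_a\cdot\dot y=o(v)$ whenever $\lambda_a>0$.

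Let $u=p_y/v$, where $p_y$ is the rattler component of $p$. Since $\Phi_a=o(v)$, Eq. (3) gives

$$
u=\dot y/v+o(1),\qquad \dot u=-\sum_a\lambda_an_a/v+o(v).
$$

On $[3/v,T-2/v]$ we introduce the clock $ds=(v+\Lambda/v)\,dt$, as in the graph completion of impulsive systems [14]. Its range is bounded, by Lemma 1. The weights $\mu_0=v\,dt/ds$ and $\mu_a=(\lambda_a/v)\,dt/ds$ lie in $[0,1]$, and $\int\mu_0\,ds=L-5$. Up to errors that vanish uniformly,

$$
y'=\mu_0u,\qquad u'=-\sum_a\mu_an_a,\qquad \mu_a\,n_a\cdot u=0, \tag{14}
$$

where a prime denotes $d/ds$. Extend $y,u$ as constants, and the weights as zero, to a common interval. Along a subsequence, $y$ and $u$ converge uniformly and the weights converge weakly. The limit is Lipschitz and satisfies Eq. (14) exactly, with $x=0$ and $|u|\ge1$.

The derivative of a Lipschitz function vanishes almost everywhere on its zero set. Therefore $\mu_a(n_a\cdot u)'=0$ almost everywhere. Summing over $a$ and using Eq. (14), we find

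$$
|u'|^2=\mu_0\sum_a\mu_a\;u\cdot\nabla_y^2\delta_a\,u\le0,
$$

by concavity. So $u$ is constant, and $y$ is displaced by $(L-5)|u|>\operatorname{diam}\mathcal N$. This is impossible. ∎

**Lemma 4.** *We have $E(0)-E(T)\ge c\,\theta_DE(0)$. Under (A3), $E(0)-E(T)\ge c\,\theta E(0)$.*

*Proof.* If $E(T)<E(0)/2$, both claims follow from $\theta\le\Theta$. Otherwise take $a$ and $t_*$ from Lemma 3. By Lemma 1, $\delta_a$ falls to $\eta h/2$ within a time $C\tau$, which is less than $1/v$ for small $h_*$. Applying the Cauchy–Schwarz inequality to this descent gives

$$
\gamma I_\beta\ge c\,\gamma h^{\beta}\,h^2/\tau=c\,\theta_Dv^2 ,
$$

which is the first claim.

Now assume (A3). Since $|\dot\delta_a|\le Cv$, we have $\delta_a\ge\eta h/2$ on an interval $[t_*,t_*+c_1\tau]$. Some unit vector $w$ therefore satisfies $w\cdot F\ge c\Lambda\ge cv/\tau$ on that interval. Let $\chi\ge0$ be smooth, with unit integral and support in $(0,c_1)$, and set

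$$
\varphi(t)=\chi\Big(\frac{t-t_*}{\tau}\Big)-\frac1M\chi\Big(\frac{t-t_*}{M\tau}\Big).
$$

By Lemma 1, $\int\varphi\,w\cdot F\ge cv-Cv/M$. Fix $M$ so that this is at least $cv/2$. For small $h_*$ the support of $\varphi$ lies inside the window.

Since $\int\varphi=0$, the primitive $\Psi$ of $\varphi$ has compact support too. Integrating Eq. (2) by parts,

$$
\int\varphi F=\int\Big(\dot\varphi\,\dot x-\varphi\,\Gamma\dot x+\Psi\,\nabla^2V\dot x-\varphi\sum_a\dot\Phi_a\nabla_x\delta_a\Big).
$$

Each of $\|\dot\varphi\|$, $\|\varphi\|$ and $\|\Psi\|$ is at most $C\tau^{3/2}$. Hence

$$
c\,v^2\tau^{-3}\le\|\dot x\|^2+\|\dot\Phi\|^2\le C\,[E(0)-E(T)],
$$

where the last step uses Eq. (4) and $\gamma h^\beta\le C$. Together with the first claim, this proves the second. ∎

### C. Decay at long times

Consider successive windows, with $t_0=0$ and $t_{j+1}=t_j+L/v_j$. The subscript $j$ denotes a value at time $t_j$. We use two facts:

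$$
\frac{\theta_j}{R_j}=\frac{t_{j+1}-t_j}{L},\qquad
\Big(\frac{E'}{E}\Big)^{m}\le\frac{R(E')}{R(E)}\le\Big(\frac{E'}{E}\Big)^{1/2}\quad\text{for }E'\le E, \tag{15}
$$

where $m=\max(1/\psi_B,1/\psi_D)$. Both also hold for $\theta_D$ and $R_D$.

*Proof of Theorem 1.* Under (A3), Lemma 4 gives $E_{j+1}\le(1-c\theta_j)E_j$. By Eq. (15),

$$
\frac1{R_{j+1}}-\frac1{R_j}\ge c\,(t_{j+1}-t_j),\qquad\text{so}\qquad\frac1{R_j}\ge\frac1{R_0}+ct_j .
$$

For $t\in[t_j,t_{j+1}]$ we also have $t-t_j\le L\Theta/R_j$. Thus $1/R_0+t\le C/R_j\le C/R(E(t))$. Equations (6) and (15) then give $E\le C\mathcal E$. Without (A3), the same argument applies to $\theta_D$ and $R_D$.

To obtain Eq. (7), cover $[t,2t]$ by at most $1+tv/L$ successive windows and apply the last claim of Lemma 2. ∎

*Proof of Theorem 2(a).* We may take $\Theta=1$. Put $b_j=B_j/E_j$ and suppose that $b_j\le\kappa$. Choose $\kappa$ small, then $\theta_*\le\min\{\kappa,\kappa/(4C_1)\}$, and $h_*$ so small that $C_1e^{-cT}\le1/4$. Equations (12) and (15) give $E_{j+1}\ge E_j/2$ and

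$$
\frac{R_j}{R_{j+1}}\le1+C(b_j+\theta_j)\le\frac32,\qquad b_{j+1}\le\frac{b_j}2+2C_1\theta_j\le\kappa . \tag{16}
$$

By induction these bounds hold for all $j$. They imply

$$
\frac{b_{j+1}}{R_{j+1}}\le\frac34\,\frac{b_j}{R_j}+3C_1\frac{\theta_j}{R_j},\qquad\text{so}\qquad
\sum_{i\le j}\frac{b_i}{R_i}\le C\Big(\frac1{R_0}+t_j\Big).
$$

The first inequality of (16) says that $1/R_{j+1}-1/R_j\le C(b_j+\theta_j)/R_j$. Summing it gives $1/R_j\le C(1/R_0+t_j)$, and hence $E_j\ge c\,\mathcal E(t_j)$. Within each window $E(t)\ge E_j/2$ and $\mathcal E(t)\le\mathcal E(t_j)$, which completes the proof. ∎

*Proof of Theorem 2(b).* Suppose that $B>\kappa E$ at all times. Equation (9) gives $B\le CE$. By Eq. (12), we can fix a time $t_\circ$ such that, for all small enough $\theta_*$ and $h_*$,

$$
\kappa E(t+t_\circ)<B(t+t_\circ)\le\kappa E(t)/2 .
$$

Hence $\sqrt{E(t)}\le Ce^{-c_0t}$, with $c_0>0$ independent of $\theta_*$ and $h_*$. It remains to show that the Borel set of initial conditions with this property has measure zero.

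We use the variables $(q,p)$, which have the same volume element as $(q,\dot q)$. Equation (3) is a perturbation of the linear system

$$
\dot q=p,\qquad \dot p_x=-Hx-\Gamma(0)p_x,\qquad \dot p_y=0 .
$$

On admissible states the perturbation has Lipschitz constant at most $\varepsilon=C(\theta_*^{2/3}+h_*)$. Indeed, $\lambda_a$ and $\Phi_a$ have Lipschitz constants $C\tau^{-2}$ and $C\theta_D/\tau$, and the nonlinear backbone terms contribute $Cv$.

Take two trajectories with the same initial $(x,p_x)$. Let $X$ be the Lyapunov norm of their difference in $(x,p_x)$, and let $Y=\sqrt\varepsilon\,|\Delta y|+|\Delta p_y|$. Then

$$
\dot X\le-cX+C\sqrt\varepsilon\,(X+Y),\qquad|\dot Y|\le C\sqrt\varepsilon\,(X+Y).
$$

For small $\varepsilon$, the difference $X-Y$ cannot increase while it is nonnegative. Since $X(0)=0$, we have $X\le Y$ at all times. Therefore $Y(t)\ge Y(0)e^{-C\sqrt\varepsilon t}$.

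At fixed initial $(x,p_x)$, the initial $(y,p_y)$ is thus a function of its value at time $t$, with Lipschitz constant $C\varepsilon^{-1/2}e^{C\sqrt\varepsilon t}$. For the exceptional trajectories, that value lies in $\mathcal N\times\{|p_y|\le Ce^{-c_0t}\}$. Their initial values consequently occupy a volume of at most

$$
C\varepsilon^{-n}\exp\big[n\,(2C\sqrt\varepsilon-c_0)\,t\big].
$$

For small $\varepsilon$ this tends to zero as $t\to\infty$. Fubini's theorem concludes the proof. ∎

### D. Two origins of a crossover

The data of Ref. [2] were collapsed on the function

$$
G(\zeta)=\zeta^{-\psi_1}(1+\zeta)^{\psi_1-\psi_2}.
$$

Our bounds yield this form, up to constant factors, in two situations.

The first is a competition between the two losses. Assume (A3), the hypotheses of Theorem 2(a), and $\psi_B<\psi_D$. Then $E\asymp\mathcal E$ at all times, uniformly in $\gamma$. Define $E_\times$ and $t_\times$ by $R_B(E_\times)=R_D(E_\times)=1/t_\times$. For $t\ge1/R(E_0)$, Eq. (6) gives $\max(R_B,R_D)\asymp1/t$, that is

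$$
E(t)\asymp E_\times\,G(t/t_\times),\qquad \psi_1=\psi_B,\quad\psi_2=\psi_D . \tag{17}
$$

For Hertzian contacts $\theta_B\propto E^{3/10}$, so that $\epsilon=3/10$ and $\psi_1=5/4$. The late exponent is $2$ for constant restitution, with $t_\times\propto\gamma^{-8/3}$. It is $5/3$ for viscoelastic damping, with $t_\times\propto\gamma^{-4}$. The first regime is wide when $\theta_D(E_0)\ll\theta_B(E_0)$, as happens when $\gamma$ is lowered at fixed backbone damping.

The second situation arises with the linear law, when the cages have different sizes. Take the backbone rigid, so that $x$ is absent and $B=0$. Let rattler $i=1,\dots,N_r$ start with speed $v_0$ inside its own cage $\ell_i\mathcal P$, where $\mathcal P$ is a fixed convex polytope with nonempty interior.

The overlaps are then affine, and $y_i/\ell_i$ solves the equations for the cage $\mathcal P$. A change of time unit makes $\theta_B$ as small as we like, without altering $\theta_D=\gamma/\sqrt k$. For weak damping and small $v_0/\min_i\ell_i$, Theorems 1 and 2(a) therefore give

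$$
E_i(t)\asymp v_0^2\,(1+v_0t/\ell_i)^{-2},
$$

with constants independent of $i$ and $v_0$.

Suppose that $\ell_i=\ell_1i^{-1/\psi_1}$ with $0<\psi_1<2$. Put $t_\times=\ell_1/v_0$ and $\zeta=t/t_\times$, so that $E\asymp v_0^2\sum_i(1+\zeta i^{1/\psi_1})^{-2}$. For $\zeta\ge1$ the sum is of order $\zeta^{-2}$. For $N_r^{-1/\psi_1}\le\zeta\le1$, the terms with $i\le\zeta^{-\psi_1}$ are each of order one, and the others add up to at most $C\zeta^{-\psi_1}$. Hence, for $t\ge\ell_{N_r}/v_0$ and uniformly in $N_r$,

$$
E(t)\asymp\ell_1^2\,t_\times^{-2}\,G(t/t_\times),\qquad\psi_2=2 . \tag{18}
$$

## IV. Discussion

We have derived the aging of a jammed packing from its equations of motion. For viscoelastic Hertzian grains the exponent is $5/3$, for almost every low-energy state and at any damping strength. For Hunt–Crossley contacts satisfying (A3) it is $5/4$, whereas the loss in the rattler contacts alone would give $1$. In that case the backbone holds a vanishing share of the energy but sets the decay rate, so treating the cages as rigid gives the wrong exponent.

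For the linear law, no exponent below $2$ can persist near a nondegenerate jammed state. The matching lower bound is proved only for weakly damped rattler contacts that are soft compared with the backbone, and we do not claim this condition for the identical grains of Ref. [2]. For those grains we have the upper bound and the alternative stated at the end of Sec. III A. Our constants depend on the packing, and we have not treated friction or the limit of infinite size.

We have also not determined what causes the early exponent in those simulations. Equation (17) with constant restitution gives $\epsilon=3/10$ followed by $\epsilon=0$, which are the measured values. However, it requires Hertzian contacts, and its crossover time does not depend on the initial energy. Equation (18) uses the simulated force law and gives $t_\times\propto1/v_0$, in line with the observation that faster rattlers cross over sooner. Its prefactor $t_\times^{-2}$ is also close to the power $t_\times^{-1.87}$ used for the data collapse in Ref. [2]. Measuring the distribution of cage sizes would test this explanation.

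Finally, Ref. [2] asked whether the resemblance to a freely cooling gas is accidental. For the late regime our proof identifies a common mechanism. In both systems, a collision with normal speed comparable to the typical speed occurs within a bounded distance of travel. Kinetic theory obtains this on average from molecular chaos. In a jammed packing, Lemma 3 obtains it for individual trajectories from confinement by convex grains.
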